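\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Maximum Spectral Radius of $\{0,1\}$-Tensors and Uniform Hypergraphs of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix any $r\ge3$. For almost all $m$, we prove that every $r$-uniform hypergraph with $m$ edges and maximum spectral radius is one of at most $3^{r-2}$ explicit hypergraphs. Each is a clique plus one vertex, whose link is built by nesting stars and complements of stars. For almost all $e$, the same construction gives the $r$-order $\{0,1\}$-tensors with $e$ ones and maximum spectral radius, up to a bounded number of entries. We also find the first three terms of the maximum spectral radius for these $e$.
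\end{abstract}

\section{Introduction}

Brualdi and Hoffman \cite{BH} asked how large the spectral radius of a $\{0,1\}$-matrix with $e$ ones can be. After partial results of Friedland \cite{Fr}, the problem was settled for graphs by Rowlinson \cite{Row} and for general matrices by Cheng and Weng \cite{CW}. The extremal graph is a clique with one more vertex, joined to as many clique vertices as the number of edges allows.

We identify an $r$-order $\{0,1\}$-tensor with the set $\A$ of $r$-tuples at which it has a one. Its spectral radius $\rho(\A)$ is the largest modulus of a number $\lambda$ for which
$$\sum_{a\in\A,\ a_1=i}x_{a_2}\cdots x_{a_r}=\lambda x_i^{r-1}\qquad\text{for all }i$$
has a nonzero solution. Let $g_r(e)$ be the maximum of $\rho(\A)$ subject to $|\A|=e$. Bai and Lu \cite{BL1} asked for the value of $g_r(e)$ and for the structure of the tensors that attain it or come close. They proved $g_r(e)\le e^{(r-1)/r}$, with equality exactly for $r$-th powers, and studied the values of $e$ within $r+1$ of such a power. In \cite{BL2} they proved the corresponding bound for $r$-uniform hypergraphs, which is tight for cliques; see also Lu \cite{Lu}. In both problems the exact results concern only sizes at or next to that of a complete structure. In this paper we treat almost all sizes, for every $r$.

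We handle the two problems together. In the \emph{tensor case}, every $r$-tuple is \emph{admissible}, and a \emph{family} is any finite set of tuples. In the \emph{hypergraph case}, the admissible tuples are those with distinct entries, and a family is a finite set of them closed under permuting coordinates. Thus a hypergraph with $m$ edges is a family $\A$ of size $e=r!\,m$, and its spectral radius in the sense of \cite{CD} is $\rho(\A)/(r-1)!$. A family is \emph{maximum} if it has the largest spectral radius among families of its size.

Let $K_k$ be the set of admissible tuples in $[k]^r$. Let $\C_0$ be the set of admissible tuples in $[k+1]^r$ that contain $k+1$ exactly once. Throughout the paper,
$$e=|K_k|+l<|K_{k+1}|,\qquad l\ge0,\qquad c=l/|\C_0|,\qquad z=c^{1/(r-1)}.$$

\begin{definition}
Let $F,V,B$ be disjoint vertex sets and let $s=r-|F|\ge1$. A \emph{cell of dimension $s$} consists of all admissible tuples that contain each vertex of $F$ once and whose other $s$ entries are as follows.
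\begin{itemize}
\item First kind: all $s$ entries lie in $V$. The only \emph{part} is $V$, and we put $U=V$.
\item Second kind: one entry lies in $B$ and $s-1$ lie in $V$. The parts are $B$ and $V$, and we put $U=B$.
\end{itemize}
For $A\subseteq U$, the \emph{star} $S(A)$ is the set of tuples of the cell with an entry in $A$.
\end{definition}

For example, $\C_0$ is a cell of the first kind and dimension $r-1$. Our first theorem describes the maximum families to within $O(k^{r-2})$ tuples.

\begin{theorem}\label{t1}
Fix $r\ge3$ and $\eps>0$. Let $\eps\le c\le1-\eps$ and let $k$ be large. Up to relabeling, every maximum family has the form $K_k\cup L$ with $L\subseteq\C_0$. One of $L$ and $\C_0\setminus L$ differs from a star in $O(k^{r-2})$ tuples. It is $L$ if $c\le\frac12-\eps$, and $\C_0\setminus L$ if $c\ge\frac12+\eps$. In the tensor case, with $\bar c=\max\{c,1-c\}$,
$$g_r(e)=k^{r-1}+(r-1)cz\,k^{r-2}+(r-1)z^2\Big(\frac r2\big(\bar c^{\,2-\frac1{r-1}}-\bar c^{\,2}\big)-c^2+o(1)\Big)k^{r-3}.$$
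\end{theorem}

In particular, the initial segment of the colexicographic order, which is extremal for graphs, is not extremal when $r\ge3$ and $\eps\le c\le\frac12-\eps$. The exact structure is recursive.

\begin{definition}\label{casc}
Let $\C$ be a cell of dimension $s$ and let $0\le t\le|\C|$. A \emph{$(\C,t)$-cascade} is a subfamily of $\C$ of size $t$ built as follows.
\begin{enumerate}
\item If $s=1$, take a star and fewer than $r!$ tuples through one more vertex of $U$.
\item If $s\ge2$ and $t>|\C|/2$, take the complement in $\C$ of a $(\C,|\C|-t)$-cascade.
\item If $s\ge2$ and $t\le|\C|/2$, let $\sigma(a)$ be the size of $S(A)$ for $|A|=a$. Write
$$t=\sigma(a)+\tau\Delta,\qquad\Delta=\sigma(a+1)-\sigma(a),\qquad0\le\tau<1.$$
Choose $A\subseteq U$, a vertex $v$ and a number $\omega$ in one of two ways:
\begin{itemize}
\item[$(+)$] $|A|=a$, $v\in(U\cup V)\setminus A$, and $\omega=\tau$;
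\item[$(-)$] $|A|=a+1$, $v\in V\setminus A$, and $\omega=\tau-1$.
\end{itemize}
The \emph{height} of a tuple is its number of entries in $A$ plus $\omega$ times its number of entries equal to $v$. Let $\D$ be the set of tuples of $\C$ of height greater than $\tau$. The tuples of height $\tau$ that contain $v$ exactly once form a cell $\C'$ of dimension $s-1$. Put $t'=t-|\D|$. If $0\le t'\le|\C'|$, take the union of $\D$ and a $(\C',t')$-cascade. Otherwise discard the choice.
\end{enumerate}
A \emph{cascade} of size $e$ is the union of $K_k$ and a $(\C_0,l)$-cascade. We call $e$ \emph{$\eps$-generic} if $\eps\le c\le1-\eps$ and, on every branch of this recursion,
\begin{itemize}
\item each ratio $t/|\C|$, including $t'/|\C'|$ for discarded choices, is at distance at least $\eps$ from $0$, $\frac12$ and $1$;
\item each $\tau$ is at distance at least $\eps$ from all fractions with denominator at most $r$.
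\end{itemize}
\end{definition}

Up to relabeling, each step offers at most three choices. So there are at most $3^{r-2}$ cascades of a given size, apart from the choice of the last few tuples in item 1. That last choice does not arise for hypergraphs. Our main result is the following.

\begin{theorem}\label{t2}
Fix $r\ge3$ and $\eps>0$, and let $e$ be $\eps$-generic and large. Up to relabeling, the following hold.
\begin{enumerate}
\item In the hypergraph case, every maximum family is a cascade.
\item In the tensor case, every maximum family is obtained from a cascade by moving $O(1)$ tuples inside its last cell. The same is true of every tensor with $\rho(\A)\ge g_r(e)-O(k^{-r})$. Moreover, $g_r(e)$ exceeds the largest spectral radius of a cascade by $O(k^{-r})$.
\item In the tensor case, if $r$ divides $l$, then every maximum family is a cascade.
\end{enumerate}
The proportion of sizes that are not $\eps$-generic is at most $C_r\eps+o(1)$, where $C_r$ depends only on $r$.
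\end{theorem}

Thus for almost all sizes each problem is reduced to comparing a bounded number of explicit families. We do not give a closed formula for which of them wins, and we do not determine the exact maximum families for non-generic sizes.

The proof reduces the spectral problem, one dimension at a time, to maximizing the sum of squared degrees. Gruslys, Letzter and Morrison \cite{GLM1,GLM2} used a connection of this type for Lagrangians. The degree problem was solved for graphs by Ahlswede and Katona \cite{AK}. For hypergraphs, see \cite{DGS,HKY} for sparse families and Zeng \cite{Zeng} for the analogous problem on codegrees. We prove the dense estimate that we need in full. The use of the error in Young's inequality in Lemma \ref{top} comes from \cite{BL1}.

The paper is organized as follows. Section 2 proves the inequality for degrees. Section 3 passes from the spectral radius to degrees. Section 4 contains the stability results, and Section 5 proves Theorems \ref{t1} and \ref{t2}. Two numerical estimates are left to the Appendix. All asymptotic notation refers to $k\to\infty$ with $r$ and $\eps$ fixed, and we pass to subsequences when convenient.

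\section{Lemmas on degrees}

The notation of this section is independent of the rest of the paper, except for the Appendix. Fix $s\ge2$.

\begin{theorem}\label{deg}
Let $\Omega$ be a probability space and let $g:\Omega^s\to[0,1]$ be symmetric with mean $c\le\frac12$. Put $d(x)=\E\,g(x,\cdot)$. Then
$$\E(1-d)^2\le(1-c)^{2-1/s}.$$
Suppose that equality holds asymptotically for a sequence of functions whose means tend to $c>0$. Then, along a subsequence, either $d$ converges in law to a variable with the two values $1$ and $1-(1-c)^{1-1/s}$, or $c=\frac12$ and $1-d$ does so.
\end{theorem}

Put $V_s=2^{1/s}-1$. For a bounded random variable $Y$ with independent copies $Y_1,\dots,Y_s$, define
$$\Psi(Y)=\min_m\E|Y_1+\dots+Y_s+m|-\frac s2\Var Y .$$
If $f:\Omega^s\to[-1,1]$ is symmetric with mean $0$ and $Y(x)=\E f(x,\cdot)$, then $\E|\sum Y_j+m|\ge\E[f\cdot(\sum Y_j+m)]=s\,\E Y^2$. Hence
\begin{equation}\label{dual}
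\Psi(Y)\ge\frac s2\,\E Y^2 .
\end{equation}

\begin{lemma}\label{psi}
We have $\Psi(Y)\le sV_s/2$. Equality forces $Y-\E Y$ or its negative to take only the values $1$ and $-V_s$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{deg}]
Choose $\alpha\le1$ with $\alpha^s(1-c)=\frac12$. Give $\Omega$ total mass $\alpha$, add a point of mass $1-\alpha$, and put $g=1$ whenever some coordinate is the new point. Then $f=2g-1$ has mean $0$ and $\E Y^2=4\alpha^{2s-1}\E(1-d)^2-1$. By \eqref{dual} and Lemma \ref{psi} this is at most $V_s$, which is the stated inequality.

In the case of asymptotic equality, every limit law of $Y$ is a centered maximizer of $\Psi$. If $c<\frac12$, it has an atom at $1$, so its values are $1$ and $-V_s$. Since $1-Y=2\alpha^{s-1}(1-d)$ on $\Omega$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{psi}]
\textbf{Step 1: conditions on a maximizer.}
Given $Y$, take a minimizing $m$. Let $f$ be the sign of $\sum Y_j+m$, with its value at $0$ chosen so that $\E f=0$, and put $Y_f=\E(f\mid Y_1)$. By \eqref{dual},
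$$\Psi(Y)=s\operatorname{Cov}(Y_1,Y_f)-\frac s2\Var Y\le\frac s2\E Y_f^2\le\Psi(Y_f).$$
The first inequality is strict unless $Y_1-\E Y_1=Y_f$. Since $|Y_f|\le1$, compactness shows that $\Psi$ has a maximum, and every centered maximizer satisfies $Y_1=Y_f$. Fix one, with law $\mu$, and put
$$V=\E Y^2,\qquad W=sV,\qquad C=W-V/2 .$$
Then $\min_m\E|\sum Y_j+m|=W$ and $\Psi(Y)=W/2$. Bessel's inequality for $f$ gives $W\le1$. Also $V\ge V_s$: apply \eqref{dual} to the function that equals $1$ if some coordinate lies in a fixed set of measure $1-2^{-1/s}$, and $-1$ otherwise.

Let $I$ be the interval of minimizing $m$, and put $R_m(y)=\E|y+Y_2+\dots+Y_s+m|$. Move $\mu$ linearly towards a law $\mu'$ on $[-2,2]$. The one-sided derivative of $\Psi$ is
$$s\min_{m\in I}\Big(\int\big(R_m(y)-y^2/2\big)\,d\mu'(y)-C\Big)\le0 .$$
The bracket is affine in $\mu'$ and convex in $m$. By the minimax theorem there is an $m\in I$ such that $R=R_m$ satisfies
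\begin{equation}\label{kkt}
R(y)\le C+y^2/2\quad\text{on }[-2,2],
\end{equation}
with equality on the support of $\mu$. Put $X=-(Y_2+\dots+Y_s+m)$ and $Z=Y_1-X$, so that $R(y)=\E|y-X|$. As $R$ is convex, \eqref{kkt} gives $R'(y)=y$ on the support. Therefore, for support points $y'<y$,
\begin{equation}\label{cell}
\Prob(X<y)=\Prob(X\le y)=\frac{1+y}2,\qquad\E(X\mid y'<X<y)=\frac{y+y'}2 .
\end{equation}
In particular $\Prob(Z>0)=\Prob(Z<0)=\frac12$. Define
$$\delta=C-\frac12-m,\quad\eta=\frac\delta{1+V},\quad b=\frac{\E Y^3}{2V},\quad U=\frac{\E(1-Y)(Y+V)^2}{V(1+V)}=\frac{1-V-2b}{1+V}.$$
We have $\delta\ge0$, because $R(1)\ge1+m$. Let $\beta$ be the largest support point and let $\nu=1-\beta$. Then $U\ge\nu$. By \eqref{kkt},
$$2\E(X-\beta)_+=R(\beta)-\beta-m=\delta+\nu^2/2,$$
while $\Prob(X>\beta)=\nu/2$. So $\nu=0$ implies $\delta=0$.

\medskip\noindent\textbf{Step 2: two moment inequalities.}
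We claim that, after replacing $Y$ by $-Y$ if necessary, either $\delta=0$, or
\begin{equation}\label{num1}
s\ge3,\qquad\delta\le0.085-V/6,\qquad U\ge5.8\,(1+0.3V)\,\eta .
\end{equation}

Let $s=2$, and let $\alpha$ be the smallest support point. If $\beta<1$ then \eqref{cell} gives $\alpha+\beta+m<0$, and if $\alpha>-1$ it gives $\alpha+\beta+m>0$. So we may assume $\beta=1$, and then $\delta=0$.

Now let $s\ge3$, and choose the sign of $Y$ so that $m\ge0$. For support points $y'<y$,
$$|y-X|-|y'-X|=\frac{y-y'}2\big(\operatorname{sgn}(y-X)+\operatorname{sgn}(y'-X)\big)+(y+y'-2X)1_{y'<X<y}.$$
Multiply by $-X-m=Y_2+\dots+Y_s$ and take expectations. By \eqref{cell} the last term contributes a nonnegative amount. Also
$$\E[(-X-m)\operatorname{sgn}(y-X)]=R(y)-(y+m)R'(y)=C-my-y^2/2 .$$
Now multiply by $y-y'$ and average over independent $y,y'$ with law $\mu$. With $\omega=\Var(Y^2)/(4V)\ge b^2$, we obtain
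$$J:=\frac{s-1}V\,\E\big[|Z|Y_1Y_2\big]\ge\frac1{2V}\,\E\big[(Y^2+V)(C-mY-Y^2/2)\big]=W-V-mb-\omega .$$
Since $\E(|Z|\mid Y_1)=C+Y_1^2/2$, Bessel's inequality for $|Z|$ gives
$$W+m^2=\E Z^2\ge W^2+W\omega+\frac{sJ^2}{2(s-1)} .$$
The last term is at least $(W-m)J-\frac{s-1}{2s}(W-m)^2$, and $0\le m\le W$. Put $T=(3W-V)/2-1$. Inserting the bound for $J$ yields $\frac32m^2+m\big((W-m)b-\omega\big)\ge WT$. As $\omega\ge b^2$, we get
\begin{equation}\label{gram}
6m^2+m(W-m)^2\ge4WT .
\end{equation}

Next suppose $\delta>0$, so that $\nu>0$. We have $\E Z|Z|=mW+Wb$, and hence
$$2\E(X-Y_1)_+^2=W+m^2-mW-Wb .$$
Condition on $Y_1=y$, and apply Jensen's inequality on the events $y<X<\beta$ and $X>\beta$. This gives
$$2\E(X-y)_+^2\ge\frac{(\beta-y)^3}4+\nu\Big(1-y-\frac\nu2+\frac\delta\nu\Big)^2 .$$
Average over $y$, using $\E(1-Y)^3=(1+V)^2+V(1+V)U$ and $W-m=\frac{1+V}2+\delta$. The result simplifies to
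\begin{equation}\label{tail}
\frac{C(1+V)U}2\ge\Big(C-\frac V2\Big)\delta+\frac{1-\nu}\nu\Big(\delta+\frac\nu2\Big)^2+\frac{\nu V}4 .
\end{equation}
The Appendix derives \eqref{num1} from \eqref{gram} and \eqref{tail}.

\medskip\noindent\textbf{Step 3: a differential inequality.}
We show that $U=0$. Suppose that $U>0$. Put
$$p=\frac V{1+V},\qquad q=1-p,\qquad y_j=qY_j+p,\qquad\xi=qX+p .$$
Then $y_j\le1$, $\E y_j=\E y_j^2=p$, and
$$N:=qZ=y_1-\xi=y_1+\dots+y_s-\tfrac12-\eta .$$
Let $y,y'$ be copies of $y_1$, with $y,y',\xi$ independent. For $t\ge0$ define
$$\chi(t)=\E e^{-ty},\qquad M=-\chi'/\chi,\qquad\ell(t)=2\,\E[e^{-tN};N>0],$$
$$D(t)=2q\,\E\big[(y-y')e^{-t(y+y'-\xi)};\ y'<\xi<y\big].$$
Then $\ell(0)=1$ and $\ell>0$. Differentiating and using the symmetry of the $y_j$, we get
$$\ell'=\big(\tfrac12+\eta-sM\big)\ell-2s\,\E[(y-M)e^{-t(y-\xi)};\xi<y].$$
Write $(y-M)\chi=\E_{y'}[(y-y')e^{-ty'}]$ and symmetrize in $y,y'$. This gives
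\begin{equation}\label{ode}
\ell'=\big(\tfrac12+\eta-sM\big)\ell-\frac{sD}{q\chi}.
\end{equation}

We need two facts about $D$. First, $D$ is log-convex, and \eqref{cell} gives $D(0)=pq$ and $(\log D)'(0)=-(1-U)/2$. Thus
\begin{equation}\label{D1}
(\log D)'\ge-(1-U)/2 .
\end{equation}

Second, every gap in the support of $Y$ has length at most $1+V$. Indeed, a gap $(-u,u')$ containing $0$ satisfies $V\ge uu'\ge u+u'-1$, and other gaps have length at most $1$. So the gaps in the support of $y$ have length at most $1$. For support points $y'<y$ at distance at most $1$, Jensen's inequality and \eqref{cell} give
$$2q\,\E_\xi[e^{t\xi};y'<\xi<y]\ge(y-y')e^{t(y+y')/2}\ge\frac{e^{ty}-e^{ty'}}{2\sinh(t/2)} .$$
By subdividing, the outer inequality holds for all support points $y'<y$. Substituting it in $D$, we obtain
\begin{equation}\label{D2}
p-M\le2\sinh(t/2)\,D/\chi .
\end{equation}

We now compare with the law on $\{0,1\}$ of mean $p$. Put
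$$x=1-e^{-t},\quad\chi_*=1-px,\quad M_*=\frac{pe^{-t}}{\chi_*},\quad a=p-M_*=\frac{pqx}{\chi_*}\le p,$$
and define $\Lambda(t)$ by $D/\chi=\Lambda qM_*e^{t/2}$. Then $\Lambda(0)=1$, and \eqref{D2} and \eqref{D1} become
$$M_*-M\le a(\Lambda-1),\qquad(\log\Lambda)'\ge U/2-a(\Lambda-1).$$
So $G=1-1/\Lambda$ satisfies $G'\ge(1-G)U/2-aG$. For every $0<u\le U/2$ it follows that
\begin{equation}\label{G}
G(t)\ge\frac u{u+p}\big(1-e^{-(u+p)t}\big).
\end{equation}

Let $B=2\chi_*^s-1$ and $w=Be^{t/2+\eta x}$. As a function of $x\in[0,1]$, $B$ is convex, with $B(0)=1$ and $B(1)=2q^s-1\le0$. So $B\le1-x$. Put
$$\gamma=\frac B{sM_*},\qquad\varrho=sa\gamma=\frac{Bqx}{1-x}.$$
We have $B'=-sM_*(B+1)$. As long as $B\ge0$, it follows that
\begin{align*}
w'-\big(\tfrac12+\eta-sM\big)w+\frac{sD}{q\chi}
&\ge sM_*e^{t/2+\eta x}\big[\Lambda e^{-\eta x}-1-\gamma\eta x-\varrho(\Lambda-1)\big]\\
&\ge sM_*e^{t/2+\eta x}\Lambda\big[G(1-\varrho+\gamma\eta x)-(1+\gamma)\eta x\big].
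\end{align*}
We claim that, for $t>0$ with $B\ge0$,
\begin{equation}\label{num2}
G(1-\varrho+\gamma\eta x)>(1+\gamma)\eta x .
\end{equation}
If $\eta=0$, this holds because $G>0$ and $\varrho\le qx<1$. Otherwise the Appendix derives it from \eqref{num1} and \eqref{G}.

By \eqref{ode} and \eqref{num2}, the function $(w-\ell)e^{-(1/2+\eta)t}\chi^{-s}$ starts at $0$ and increases strictly while $B\ge0$. If $B$ has a zero, then $\ell<0$ there, which is impossible. Otherwise $w=O(e^{-t/2})$. Since $\E\,y(1-y)=0$ and $p<1$, we have $\chi\ge\Prob(y\le0)>0$. So $w-\ell\to\infty$, which again contradicts $\ell>0$.

Hence $U=0$, and $Y$ takes only the values $1$ and $-V$, with $\Prob(Y=1)=p$. By \eqref{cell}, $Z>0$ whenever some $Y_j=1$. Therefore $\frac12=\Prob(Z<0)\le q^s$, and so $V=V_s$.
\end{proof}

\section{Lemmas on nonnegative tensors}

From now on $\eps\le c\le1-\eps$. We use the following standard facts \cite{YY,FGH}. The spectral radius of a nonnegative tensor has a nonnegative eigenvector, which is positive if the tensor is weakly irreducible. An eigenvalue with a positive eigenvector is the spectral radius.

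Write $x^a=x_{a_1}\cdots x_{a_r}$ and $p_\A(x)=\sum_{a\in\A}x^a$. Define
$$\Phi(\A)=\max\Big\{p_\A(x):x\ge0,\ \sum x_i^r=k\Big\},\qquad\Phi^*=\max_{|\A|=e}\Phi(\A).$$
Then $k\rho(\A)\le\Phi(\A)$, with equality if $\A$ is symmetric. An \emph{orbit} is the set of all rearrangements of a tuple. In the hypergraph case, exchanges of tuples are made one orbit at a time.

\begin{lemma}\label{conc}
Let $\varphi$ be strictly concave and continuously differentiable on $[0,1]$, with $\varphi(0)=\varphi(1)=0$, and extend it with period $1$. Let $\tau$ be bounded away from the integers. Suppose that finitely many reals $y_i$, and $t_\pm\ge0$, satisfy
$$\sum y_i+t_+-t_-\equiv\tau+o(1)\pmod1,$$
$$\sum\varphi(y_i)+\varphi'(0^+)t_++|\varphi'(1^-)|t_-\le\varphi(\tau)+o(1).$$
Then some $y_v\equiv\tau+o(1)$, and $t_++t_-+\sum_{i\ne v}\varphi(y_i)=o(1)$.
\end{lemma}

\begin{proof}
Cut $t_+$ and $-t_-$ into pieces of size $o(1)$ and add these to the list. We have $\varphi(y+y')\le\varphi(y)+\varphi(y')$, with equality only if $y$ or $y'$ is an integer. By compactness, whenever the list is split in two, one of the two sums is within $o(1)$ of an integer. So every partial sum is congruent to $o(1)$ or to $\tau+o(1)$. The first partial sum of the second type ends with a term congruent to $\tau+o(1)$. This term contributes $\varphi(\tau)+o(1)$, so the others contribute $o(1)$.
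\end{proof}

\begin{lemma}\label{top}
If $|\A|=e$ and $\Phi(\A)\ge\Phi^*-o(1)$, then $K_k\subseteq\A\subseteq K_k\cup\C_0$ after relabeling.
\end{lemma}

\begin{proof}
Let $x$ be optimal for $\A$ and put $\theta=1-1/r$. For any $r$-tuple $a$, admissible or not, put $y=x^a$. Its \emph{loss} is $y^r/r-y+\theta$ if $a\in\A$, and $y^r/r$ otherwise. Losses are nonnegative, and their sum is $k^r/r+\theta e-p_\A(x)$.

Let $\varphi(d)=d-d^{r/(r-1)}$ on $[0,1]$. Let $\nu$ be the limit of $(k^r-|K_k|)/k^{r-1}$. Compute the losses of any family $K_k\cup L$ of size $e$ with $L\subseteq\C_0$, using the vector proportional to $(1,\dots,1,z)$. The comparison shows that the total loss of $\A$ is at most
\begin{equation}\label{loss}
\big(\nu/r+(r-1)\varphi(c)+o(1)\big)k^{r-1}.
\end{equation}

Each loss is at least a constant times $y^r\min\{1,\log^2y\}$. Let $\xi_1,\dots,\xi_r$ be independent, each equal to $\log x_i$ with probability $x_i^r/k$. Then $\E\min\{1,(\sum\xi_j)^2\}=O(1/k)$. Resampling one summand gives the same bound for $\xi_1-\xi_2$, and hence for $r\xi_1=\sum\xi_j+\sum(\xi_1-\xi_j)$. That is,
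\begin{equation}\label{spread}
\sum_ix_i^r\min\{1,\log^2x_i\}=O(1).
\end{equation}
Call $i$ \emph{regular} if $|x_i-1|\le1/\log k$, \emph{small} if $x_i<1/\log k$, and \emph{medium} otherwise. By \eqref{spread}, all $x_i$ are $O(1)$, there are $k^{o(1)}$ medium vertices, and there are $n=(1+o(1))k$ regular ones. All but $O(k^{1/2})$ regular vertices have $|x_i-1|\le k^{-1/4}$.

We count the losses in four disjoint groups.
\begin{itemize}
\item Inadmissible tuples of regular vertices lose $(\nu/r+o(1))k^{r-1}$ in total.
\item Let $rk^{r-1}t_-$ admissible tuples of regular vertices be missing from $\A$. Each loses $1/r+o(1)$.
\item Let $rk^{r-1}t_+$ tuples of $\A$ contain a small vertex. Each loses $\theta-o(1)$.
\item For medium $v$, let $d_v$ be the density of $\A$ among the admissible tuples with one entry $v$ and $r-1$ regular entries. These tuples lose
$$rn^{r-1}\big(x_v^r/r+d_v(\theta-x_v)+O(k^{-1/4})\big).$$
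Here $x^r/r+d(\theta-x)\ge\theta\varphi(d)$, with equality only for $x=d^{1/(r-1)}$.
\end{itemize}
By \eqref{loss}, therefore,
$$\sum_v\varphi(d_v)+t_++\frac{t_-}{r-1}\le\varphi(c)+o(1).$$
Only $o(k^{r-1})$ tuples have two medium entries and no small one. Counting the tuples of $\A$ first gives $|n-k|\le k^{o(1)}$, and then
$$n-k+\sum_vd_v+t_+-t_-=c+o(1).$$

By Lemma \ref{conc}, one medium vertex $v$ has $d_v=c+o(1)$. Moreover, $t_\pm$ and the sum of the other $\varphi(d_u)$ are $o(1)$. So \eqref{loss} is asymptotically tight, and $x_u=d_u^{1/(r-1)}+o(1)$ for every medium $u$. Consequently $x_v=z+o(1)$, exactly $k$ vertices have $x_i=1+o(1)$, and all the others have $x_i=o(1)$.

Label the $k$ vertices by $[k]$, and $v$ by $k+1$. Then $x^a$ is $1+o(1)$ on $K_k$ and $z+o(1)$ on $\C_0$. It is at most $z^2+o(1)$ on all other admissible tuples. The cell $\C_0$ contains both members and non-members of $\A$. If the lemma failed, one exchange would therefore raise $p_\A(x)$ by a positive constant, a contradiction.
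\end{proof}

In the next two lemmas we allow \emph{fractional} families, in which tuples have coefficients in $[0,1]$. Then $|L\triangle L'|$ denotes the $\ell_1$-distance.

\begin{lemma}\label{vec}
Let $K_k\subseteq\A\subseteq K_k\cup\C_0$ with $|\A|=e$. Let $x$ be optimal and put $\lambda=\Phi(\A)/k$. Then $\partial_ip_\A(x)=r\lambda x_i^{r-1}$ for all $i$, and
$$\lambda=(1+O(1/k))k^{r-1},\qquad x_i=1+O(1/k)\ \ (i\le k),\qquad x_{k+1}=z+o(1).$$
\end{lemma}

\begin{proof}
The equations are the Lagrange conditions; if $x_i=0$, both sides vanish. We have $\sum x_i\le k+1$. So $|K_k|/k\le\lambda\le(k+1)^r/k$ and $\partial_ip_\A\le r(k+1)^{r-1}$. This gives $x_i\le1+O(1/k)$ for all $i$, and hence $\sum_{i\le k}x_i\ge k-O(1)$. For $i\le k$ it follows that $\partial_ip_\A\ge rk^{r-1}-O(k^{r-2})$, so $x_i\ge1-O(1/k)$. Finally, $\partial_{k+1}p_\A=(c+o(1))rk^{r-1}$.
\end{proof}

For a subfamily $L$ of a cell, let $d_i(L)$ be the number of occurrences of $i$ in the tuples of $L$. Put $P(L)=\sum d_i(L)^2$, summed over the vertices in the parts of the cell.

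\begin{lemma}\label{transfer}
Let $\C\subseteq\C_0$ be a cell of dimension $s$, with $k+1\in F$ and parts of size $\Theta(k)$. Let $K_k\subseteq\A_0\subseteq(K_k\cup\C_0)\setminus\C$, and suppose that $\A_0$ is invariant under all permutations of each part. If $L,L'\subseteq\C$ both have size $e-|\A_0|$, then
$$\Phi(\A_0\cup L')-\Phi(\A_0\cup L)=\kappa\Big(P(L')-P(L)+o(k^{s-1})\,|L\triangle L'|\Big),$$
where $\kappa=z^2/(2r(r-1)k^{r-1})$.
\end{lemma}

\begin{proof}
For $0\le u\le1$ let $L_u=(1-u)L+uL'$. Let $x$ be optimal for $\A_0\cup L_u$, and write $d_i=d_i(L_u)$. Take $i,j$ in the same part. Since $p_{\A_0}$ is symmetric in $x_i$ and $x_j$, and its second derivatives are $O(k^{r-2})$, we have
$$\partial_ip_{\A_0}-\partial_jp_{\A_0}=O(k^{r-2})\,|x_i-x_j| .$$
By Lemma \ref{vec}, $\partial_ip_{L_u}=zd_i+o(k^{s-1})$. Subtracting the Lagrange conditions at $i$ and $j$ gives
\begin{equation}\label{diff}
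x_i-x_j=\frac{2\kappa}z\big(d_i-d_j+o(k^{s-1})\big)=O(k^{s-r}).
\end{equation}
Expand $x^a$, for $a\in\C$, about one reference vertex in each part. The quadratic terms are $O(k^{2s-2r})=\kappa\cdot o(k^{s-1})$, because $s<r$. So there is a number $\Pi$ independent of $a$ with
$$x^a=\Pi+2\kappa\Big(\sum_{j:\,a_j\notin F}d_{a_j}+o(k^{s-1})\Big).$$
The function $\Phi(\A_0\cup L_u)$ is convex in $u$. Almost everywhere its derivative is
$$p_{L'}(x)-p_L(x)=2\kappa\sum_i\big(d_i(L')-d_i(L)\big)d_i+\kappa\cdot o(k^{s-1})\,|L\triangle L'| .$$
Integrating over $u$ proves the lemma.
\end{proof}

For non-symmetric tensors, $k\rho$ can be smaller than $\Phi$. The next lemma bounds the difference.

\begin{lemma}\label{asym}
In the tensor case, let $K_k\subseteq\A\subseteq K_k\cup\C_0$ with $|\A|=e$. Suppose that at most one orbit lies partly, but not wholly, in $\A$. Then $k\rho(\A)\ge\Phi(\A)-O(k^{1-r})$.
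\end{lemma}

\begin{proof}
Take $x$ and $\lambda$ as in Lemma \ref{vec}, and put $\rho=\rho(\A)$. Define $b_i$ by
$$\sum_{a\in\A,\ a_1=i}x_{a_2}\cdots x_{a_r}=\frac1r\partial_ip_\A(x)+b_i=\lambda x_i^{r-1}+b_i .$$
Complete orbits contribute nothing to $b_i$, so $\sum|b_i|=O(1)$. The tensor is weakly irreducible. Write its positive eigenvector as $(h_ix_i)$, and put $h_a=h_{a_2}\cdots h_{a_r}$. For every $i$,
$$\sum_{a\in\A,\ a_1=i}x_{a_2}\cdots x_{a_r}\big(h_a/h_i^{r-1}-1\big)=(\rho-\lambda)x_i^{r-1}-b_i .$$
At a vertex $i$ maximizing $h$, all terms on the left are nonpositive. At a vertex $j$ minimizing $h$, all are nonnegative. So $\rho-\lambda=O(1)$, and both sums are $O(1)$.

The slices $i$ and $j$ share $\Omega(k^{r-1})$ positions $(a_2,\dots,a_r)$. At one of these, both $h_a/h_i^{r-1}$ and $h_a/h_j^{r-1}$ are $1+O(k^{1-r})$. After scaling, we thus have $\log h_i=O(k^{1-r})$ for all $i$. Using $y\ge1+\log y$, we get
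$$k\rho=\sum_{a\in\A}x^a\frac{h_a}{h_{a_1}^{r-1}}\ge\Phi(\A)-r\sum_ix_ib_i\log h_i\ge\Phi(\A)-O(k^{1-r}).\qedhere$$
\end{proof}

Call a family of size $e$ \emph{nearly optimal} if $\Phi(\A)\ge\Phi^*-O(k^{1-r})$.

\begin{corollary}\label{near}
Every maximum family is nearly optimal. In the tensor case, $kg_r(e)=\Phi^*-O(k^{1-r})$.
\end{corollary}

\begin{proof}
In the hypergraph case $k\rho=\Phi$. In the tensor case, take a family with $\Phi=\Phi^*$ and an optimal vector $x$. By Lemma \ref{top} the family is $K_k\cup L$ with $L\subseteq\C_0$. We may take $L$ to consist of $l$ tuples of $\C_0$ with the largest $x^a$, breaking ties one orbit at a time. Now Lemma \ref{asym} applies.
\end{proof}

\section{Stability results}

In this section $\C$ is a cell of dimension $s\ge2$ whose parts have size $\Theta(k)$. If it is of the second kind, we also assume
\begin{equation}\label{thin}
(s-1)|B|\le\tfrac34|V| .
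\end{equation}
Call $L\subseteq\C$ \emph{stable} if
$$P(L')\le P(L)+o(k^{s-1})\,|L\triangle L'|$$
for all subfamilies $L'$ of the same size. The difference $P(\C\setminus L)-P(L)$ depends only on $|L|$. So the complement of a stable family is stable.

\begin{lemma}\label{rough}
Let $L$ be stable, with density $\delta=|L|/|\C|$ in $[\eps,\frac12]$. Then $L$ differs from a star in $o(k^s)$ tuples, or $\delta=\frac12-o(1)$ and $\C\setminus L$ does so.
\end{lemma}

\begin{proof}
By stability, $P(L)\ge P(S)-o(k^{2s-1})$ for a star $S$ of density $\delta+o(1)$. For each choice of the $s$ entries outside $F$, let $g$ be the proportion of the corresponding orbit that lies in $L$. Put $g=0$ if the choice is inadmissible.

If $\C$ is of the first kind, then $P(L)=(s^2\,\E d^2+o(1))|\C|^2/|V|$, with $d$ as in Theorem \ref{deg}. So equality holds asymptotically in that theorem. In its first alternative, $d=1-o(1)$ on a set $A$ whose star has density $\delta+o(1)$. Hence $|L\triangle S(A)|=o(k^s)$. The second alternative gives the same for the complement.

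If $\C$ is of the second kind, let $v_B$ and $v_V$ be the variances of the marginals of $g$ on $B$ and on one copy of $V$. Bessel's inequality gives $v_B+(s-1)v_V\le\delta(1-\delta)+o(1)$. Also
$$\frac{P(L)}{|\C|^2}=\frac{\delta^2+v_B}{|B|}+\frac{(s-1)^2(\delta^2+v_V)}{|V|}+o(1/k).$$
A star has $v_B=\delta(1-\delta)+o(1)$. By \eqref{thin}, $L$ must have this value too. So its marginal on $B$ is almost everywhere close to $0$ or $1$, and $L$ is close to a star.
\end{proof}

\begin{lemma}\label{exact}
Let $L$ be stable, of size $t$ and density in $[\eps,\frac12+o(1)]$. Suppose that $L$ differs from a star in $o(k^s)$ tuples.
\begin{enumerate}
\item[(a)] $L$ differs from a star in $O(k^{s-1})$ tuples.
\item[(b)] If $\tau$ and the ratios $t'/|\C'|$ satisfy the genericity conditions of Definition \ref{casc}, then $\D\subseteq L\subseteq\D\cup\C'$ for one of the choices in that definition.
\end{enumerate}
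\end{lemma}

\begin{proof}
Write $t=\sigma(a)+\tau\Delta$ as in Definition \ref{casc}; here $\Delta=\Theta(k^{s-1})$. Let $A$ consist of $a$ vertices of $U$ of largest degree in $L$, and put $S=S(A)$. In $S$, the degree on $A$ exceeds the degree on $U\setminus A$ by $(1+o(1))\Delta$. The hypothesis therefore implies $|L\triangle S|=o(k^s)$. Put
$$N^+=\frac{|L\setminus S|}\Delta,\qquad N^-=\frac{|S\setminus L|}\Delta,\qquad N=N^++N^-,\qquad y_i=\frac{d_i(L)-d_i(S)}\Delta .$$
Then $N^+-N^-=\tau$ and $N=o(k)$. Let $N^*\Delta$ be the number of tuples of $S\setminus L$ with at least two entries in $A$.

Compare $L$ with the family obtained by adding to $S$ exactly $\tau\Delta$ tuples through one vertex of $U\setminus A$. Expand both values of $P$ about $S$. Stability gives
\begin{equation}\label{quad}
\sum y_i^2\ge\tau^2+2N^-+2N^*-o(N)=N-\tau(1-\tau)+2N^*-o(N).
\end{equation}

We next bound the $y_i$. Fix $\gamma<1$ larger than $\frac34$ and $2^{1-1/s}-1$. We have $y_i\le0$ on $A$ and $y_i\le1+o(1)$ on $U\setminus A$. For the first kind, $d_i(S)\le\gamma\Delta$ when $i\notin A$, because $S$ has density at most $\frac12+o(1)$. For the second kind, $d_i(S)=0$ on $B\setminus A$, and \eqref{thin} gives $|y_i|\le\gamma$ on $V$. So $y_i>\gamma$ is possible only in $U\setminus A$, and $y_i<-\gamma$ only in $A$. By the choice of $A$,
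\begin{equation}\label{order}
y_j-y_i\le1+o(1)\qquad(i\in A,\ j\in U\setminus A).
\end{equation}
Since $\sum|y_j|=o(k)$, some $j\in U\setminus A$ has $y_j=o(1)$. Hence $|y_i|\le1+o(1)$ for all $i$. By \eqref{order}, values above $\gamma$ and values below $-\gamma$ cannot both occur.

Let $\zeta\to0$ so slowly that $N=o(\zeta^2k)$, and call $i$ \emph{heavy} if $|y_i|\ge\zeta$. The other vertices contribute $O(\zeta N)$ to $\sum y_i^2$. There are $O(N/\zeta)$ heavy vertices, so only $o(N)\Delta$ tuples have two heavy entries. Therefore
$$R^\pm:=N^\pm-\sum_{i\text{ heavy}}\max\{\pm y_i,0\}\ge-o(N).$$
Inequality \eqref{quad} now reads
\begin{equation}\label{quad2}
\sum_{i\text{ heavy}}|y_i|(1-|y_i|)+R^++R^-+2N^*\le\tau(1-\tau)+o(N).
\end{equation}
For one of the two signs, all heavy $y_i$ of that sign have $|y_i|\le\gamma$. So $(1-\gamma)\min\{N^+,N^-\}\le\frac14+o(N)$. This gives $N=O(1)$ and proves (a).

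For (b), note that $\sum_{\text{heavy}}y_i+R^+-R^-=\tau$. Apply Lemma \ref{conc} to \eqref{quad2}, with $\varphi(y)=y(1-y)$ on $[0,1]$. We find a vertex $v$ with $y_v=\tau+o(1)$ or $y_v=\tau-1+o(1)$. The numbers $R^\pm$ and $N^*$ are $o(1)$. The other heavy $y_i$ are close to $0$, $1$ or $-1$, with total error $o(1)$, and $1$ and $-1$ do not both occur. Since the heavy $y_i$ sum to $\tau+o(1)$, there are two cases.

\emph{Case $(+)$: $y_v=\tau+o(1)$, and no $y_i$ is close to $\pm1$.} Here $v\notin A$, $N^-=o(1)$, and all but $o(\Delta)$ tuples of $L\setminus S$ contain $v$.

\emph{Case $(-)$: $y_v=\tau-1+o(1)$, and exactly one vertex $u\in U\setminus A$ has $y_u=1+o(1)$.} By \eqref{order} we have $v\notin A$. As $y_v<0$, we have $v\in V$. Up to $o(\Delta)$ tuples, $L\setminus S$ equals $S(A\cup\{u\})\setminus S$. Up to $o(\Delta)$ tuples, every member of $S\setminus L$ contains $v$ and exactly one entry of $A$. In this case we replace $A$ by $A\cup\{u\}$.

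In both cases, take $\D$ and $\C'$ from the corresponding choice in Definition \ref{casc}. Only $O(k^{s-2})$ tuples contain $v$ twice, so $L\setminus\C'$ differs from $\D$ in $o(\Delta)$ tuples. Thus $|L\cap\C'|=t'+o(\Delta)$. Since $|\C'|=\Theta(\Delta)$, genericity shows that $\C'$ contains both a member and a non-member of $L$.

For a tuple of $\C$ of height $h$, the sum of the degrees in $L$ of its entries outside $F$ is a fixed number plus $(h+o(1))\Delta$. Apply stability to a single exchange. It shows that the height of a non-member exceeds the height of a member by at most $o(1)$. The tuples of $\C'$ have height $\tau$. By genericity, every other tuple of $\C$ has height at distance at least $\eps$ from $\tau$. Hence $L\setminus\C'=\D$.
\end{proof}

\section{Maximum tensors and hypergraphs}

We first make one observation. Suppose that $\A_0\cup L$ is nearly optimal, in the setting of Lemma \ref{transfer}. Since $\kappa=\Theta(k^{1-r})$, every $L'$ of the same size satisfies
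\begin{equation}\label{slack}
P(L')\le P(L)+o(k^{s-1})\,|L\triangle L'|+O(1).
\end{equation}
For $s\ge2$ the last term can be absorbed, so $L$ is stable.

\begin{proof}[Proof of Theorem \ref{t1}]
By Corollary \ref{near} and Lemma \ref{top}, a maximum family is $K_k\cup L$ with $L\subseteq\C_0$. By \eqref{slack}, $L$ is stable. Lemma \ref{rough} and Lemma \ref{exact}(a), applied to $L$ or its complement, give the structure.

For the formula, let $\bar L$ be the fractional family with constant coefficient $c$ on $\C_0$. Here $|\C_0|=rk^{r-1}$, and the structure of $L$ gives
$$P(L)-P(\bar L)=r^2(r-1)^2k^{2r-3}\big(\bar c^{\,2-\frac1{r-1}}-\bar c^{\,2}+o(1)\big).$$
By symmetry, subtracting two Lagrange conditions shows that the optimal vector of $K_k\cup\bar L$ is proportional to $(1,\dots,1,y)$ for some $y$. With $\lambda=\Phi(K_k\cup\bar L)/k$, these conditions become
$$\lambda=k^{r-1}+(r-1)cyk^{r-2},\qquad\lambda y^{r-1}=ck^{r-1}.$$
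So $y=z(1-cz/k+O(k^{-2}))$, and
$$\lambda=k^{r-1}+(r-1)czk^{r-2}-(r-1)c^2z^2k^{r-3}+O(k^{r-4}).$$
By Lemma \ref{transfer} and Corollary \ref{near}, $g_r(e)=\lambda+\kappa(P(L)-P(\bar L))/k+o(k^{r-3})$. This is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\A$ be nearly optimal. By Corollary \ref{near}, this includes all the families mentioned in the theorem. Lemma \ref{top} gives $\A=K_k\cup L$ with $L\subseteq\C_0$.

Suppose that $\A=\A_0\cup L$, where $\A_0$ and a cell $\C\supseteq L$ have been reached by following Definition \ref{casc}. Suppose also that they satisfy the hypotheses of Lemma \ref{transfer} and Section 4. By \eqref{slack}, $L$ is stable. Replace $L$ by its complement if its density exceeds $\frac12$. Genericity excludes the second alternative of Lemma \ref{rough}. So Lemma \ref{exact}(b) shows that $\A$ follows one more step of the definition.

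The hypotheses persist. The new fixed family is invariant under permutations of the new parts, because it is defined by heights. The new parts have size $\Theta(k)$, because the density lies in $[\eps,\frac12]$. Condition \eqref{thin} is inherited by cells of the second kind. When such a cell arises from one of the first kind, we have
$$(s-2)\frac{|A|}{|V\setminus A|}\le(s-2)(2^{1/s}-1)+o(1)<\tfrac34 .$$

After $r-2$ steps we reach a cell of dimension $1$, in which each vertex of $U$ lies in exactly one orbit, of size $r!$. In the hypergraph case $L$ is then a star. This proves item 1.

In the tensor case, call $w\in U$ \emph{partial} if $0<d_w(L)<r!$. While there are two partial vertices, move a tuple from one of them to another of no smaller degree. Each move raises $P$ by at least $2$. After $j$ moves we arrive at a cascade, and \eqref{slack} gives $2j\le o(j)+O(1)$. So $j=O(1)$. If $\Phi(\A)=\Phi^*$, the term $O(1)$ is absent and $j=0$. Thus $\Phi^*$ is attained only by cascades. Lemma \ref{asym} applies to every cascade, and item 2 follows.

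Now let $r$ divide $l$. Every orbit in $\C_0$ has size divisible by $r$. So a cascade with $\Phi=\Phi^*$ contains a multiple of $r$ tuples from its last orbit. We may choose these tuples so that each of the $r$ vertices of that orbit comes first equally often. This does not change $\Phi$, and it makes every $b_i$ in the proof of Lemma \ref{asym} zero. The optimal vector is then a positive eigenvector, so $kg_r(e)=\Phi^*$. Every maximum tensor therefore has $\Phi=\Phi^*$ and is a cascade. This proves item 3.

It remains to count non-generic sizes. We use induction on the dimension, with constants depending only on $r$. In a given cell, the conditions on $t/|\C|$ and on $\tau$ exclude a proportion $O(\eps)+o(1)$ of the values of $t$. Fix $a$ and one of the at most three choices, and let $t$ run through the corresponding interval of length $\Delta$. Then $|\D|$ takes $O(1)$ values, so the map $t\mapsto t'$ is $O(1)$-to-one. Also $|\C'|=O(\Delta)$. By induction, the conditions in $\C'$ exclude $(O(\eps)+o(1))|\C'|$ values of $t'$, and hence a proportion $O(\eps)+o(1)$ of the interval.
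\end{proof}

\section{Appendix}

We use the notation of Section 2, with $s\ge3$, $m\ge0$ and $\delta>0$. Recall that $V_s\le V\le1/s\le\frac13$.

\begin{proof}[Proof of \eqref{num1}]
With $L=\ln2$, the first three terms of the series for $V_s$ give
$$T\ge\frac{3L}2-1+\frac{3L^2-2L}{4s}-\frac{L^2-L^3}{4s^2}-\frac{L^3}{12s^3}\ge0.039 .$$
Also $T\le\frac12$. Put $W_0=\frac23(1+T)$, so that $W=W_0+V/3$ and $C=W_0-V/6$.

We claim that $m\ge m_0:=0.073+0.9T$. The left side of \eqref{gram} increases with $m$, so it suffices to show that \eqref{gram} fails at $m=m_0$. We have $0<W_0-m_0\le0.585$. For $W_0\le W\le W_0+\frac19$ this gives $2m_0(W-m_0)\le1.4m_0\le4T$. So $4WT-m_0(W-m_0)^2$ increases with $W$ in this range, and we may take $W=W_0$. Then
\begin{align*}
4W_0T-6m_0^2-m_0(W_0-m_0)^2&\ge\tfrac83T(1+T)-6m_0^2-0.343m_0\\
&\ge-0.0571+1.569T-2.194T^2 .
\end{align*}
The last expression is concave, and it is positive at $T=0.039$ and at $T=\frac12$. This proves the claim. Substituting in $\delta=C-\frac12-m$, we get
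$$\delta\le0.085-V/6,\qquad C\le0.935-2.85\delta-0.64V .$$
In particular, $C(1.9+0.87V)\le1.777-5.41\delta$.

Suppose that $U<5.8(1+0.3V)\eta$. Then $h=\nu/\delta\le U/\delta<5.8$. Dividing \eqref{tail} by $\delta$ gives
$$\frac{CU}{2\eta}\ge C+H,\qquad H=(1-h\delta)\frac{(1+h/2)^2}h+\frac{V(h-2)}4 .$$
It is enough to show $H\ge1.777-5.41\delta$, for then $U\ge(5.8+1.74V)\eta$, a contradiction.

Note that $(1+h/2)^2/h\ge2$. If $h\le2$, then $H\ge2-4\delta-\frac16$, which suffices. If $2\le h\le5.8$, drop the last term of $H$. Both sides are then affine in $\delta$, and the case $\delta=0$ is clear. At $\delta=0.085$ the left side is at least
$$\frac1{5.8}+0.915+0.165h-0.02125h^2 .$$
This is concave, and it exceeds $1.32$ at $h=2$ and at $h=5.8$. The right side is less than $1.32$.
\end{proof}

\begin{proof}[Proof of \eqref{num2}]
Define $s_0$ by $q^{s_0}=\frac12$, and put $\mu_0=s_0p$. Since $V\ge V_s$ and $p\le\frac14$, we have $2<s_0\le s$. Thus $B\le B_0:=2(1-px)^{s_0}-1$. The function $B_0$ vanishes at $x=1$ and has negative third derivative. So $B_0/(1-x)$ is convex on $[0,1]$, and
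$$B\le(1-x)(1-x+\mu_0x/q).$$
Expanding $\ln(1-p)$ gives $\mu_0\le(1-p/2)\ln2<q$ and $1/\mu_0\le1.443(1+V/2)$. It follows that
$$1-\varrho\ge1-x+0.306x^2+px(1-0.654x).$$
By convexity in $x$, it also follows that
$$\gamma\le\frac{(1-px)(1-x+\mu_0x/q)}{\mu_0}\le\frac{1-x}{\mu_0}+x\le\bar\gamma,$$
where $1+\bar\gamma=(1+0.3V)(2.45-0.45x)$. Note that $\bar\gamma\ge1$. As $G\le1$, it suffices to prove \eqref{num2} with $\bar\gamma$ in place of $\gamma$.

By \eqref{num1} we may take $u=2.9(1+0.3V)\eta$ in \eqref{G}. Then
$$u+p\le2.9(0.085-V/6)+\frac V{1+V}\le0.34 .$$
Put $Q=3x(2-x)/(6-6x+x^2)$. We have $Q\le3x$. We also have $Q\le t$, because $dQ/dt=1-x^4/(6-6x+x^2)^2$. Using $1-e^{-y}\ge y/(1+y/2+y^2/12)$ in \eqref{G}, we obtain
$$G\ge\frac{uQ}{1+(u+p)Q/2+0.01Q^2}.$$
Insert this in \eqref{num2} and clear the denominator. The term $uQ\bar\gamma\eta x$ on the left dominates the term $(1+\bar\gamma)\eta x\,uQ/2$ on the right. After dividing the rest by $(1+0.3V)\eta$, it remains to prove
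$$2.9\,Q(1-\varrho)>x(2.45-0.45x)\big(1+pQ/2+0.01Q^2\big).$$
The terms containing $p$ compare correctly, since $2.9(1-0.654x)\ge(2.45-0.45x)/2$. The term containing $Q^2$ is at most $2.9\cdot0.026\,x^2Q$. So it suffices to show $2.9\,Q(1-x+0.28x^2)>x(2.45-0.45x)$, which is equivalent to
$$2.7-8.7x+8.422x^2-1.986x^3>0 .$$
For $x=\frac23+h\in[0,1]$, the left side is at least $0.054-0.12|h|+3.7h^2$, which is positive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, {\it Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{BL1} S. Bai and L. Lu, Spectral radius of $\{0,1\}$-tensor with prescribed number of ones, arXiv preprint, January 2018.

\bibitem{BL2} S. Bai and L. Lu, A bound on the spectral radius of hypergraphs with $e$ edges, arXiv:1705.01593.

\bibitem{BH} R. A. Brualdi and A. J. Hoffman, On the spectral radius of $(0,1)$-matrices, {\it Linear Algebra Appl.} 65 (1985), 133--146.

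\bibitem{CW} Y.-J. Cheng and C.-w. Weng, A matrix realization of spectral bounds, arXiv:2307.03880.

\bibitem{CD} J. Cooper and A. Dutle, Spectra of uniform hypergraphs, {\it Linear Algebra Appl.} 436 (2012), 3268--3292.

\bibitem{DGS} S. Das, W. Gan and B. Sudakov, The minimum number of disjoint pairs in set systems and related problems, {\it Combinatorica} 36 (2016), 623--660.

\bibitem{Fr} S. Friedland, The maximal eigenvalue of 0-1 matrices with prescribed number of ones, {\it Linear Algebra Appl.} 69 (1985), 33--69.

\bibitem{FGH} S. Friedland, S. Gaubert and L. Han, Perron--Frobenius theorem for nonnegative multilinear forms and extensions, {\it Linear Algebra Appl.} 438 (2013), 738--749.

\bibitem{GLM1} V. Gruslys, S. Letzter and N. Morrison, Hypergraph Lagrangians I: the Frankl--F\"uredi conjecture is false, arXiv:1807.00793.

\bibitem{GLM2} V. Gruslys, S. Letzter and N. Morrison, Lagrangians of hypergraphs II: when colex is best, arXiv:1907.09797.

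\bibitem{HKY} S. Huang, G. O. H. Katona and E. Yue, The maximum sum of the sizes of all intersections within $m$-size families, arXiv:2407.12171.

\bibitem{Lu} L. Lu, The maximum $p$-spectral radius of hypergraphs with $m$ edges, arXiv:1803.08653.

\bibitem{Row} P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, {\it Linear Algebra Appl.} 110 (1988), 43--53.

\bibitem{YY} Y. Yang and Q. Yang, Further results for Perron--Frobenius theorem for nonnegative tensors, {\it SIAM J. Matrix Anal. Appl.} 31 (2010), 2517--2530.

\bibitem{Zeng} J. Zeng, Uniform asymptotics for the Kleitman--West problem, arXiv:2611.05162.

\end{thebibliography}

\end{document}
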